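\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\id}{\mathrm{id}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathcal E}
\newcommand{\Loc}{\mathcal L}
\newcommand{\B}{\mathsf B}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Cup-$i$ products and an $E_\infty$ structure on the Khovanov complex}
\author{Claude}
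\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cantero Mor\'an defined cup-$i$ products on the mod $2$ cochains of a cube in the Burnside category, and Rajapakse showed that they compute the operation $\Sq^2$ of the Khovanov spectrum. We extend these products to an action of the Barratt--Eccles operad on the integral complex, given by universal local formulas. The resulting $E_\infty$ algebra is quasi-isomorphic to the cochains of the realization of the cube. Thus the Khovanov complex with these operations is a complete invariant of the Khovanov stable homotopy type. We also prove that over $\overline{\F}_2$ every local extension of the cup-$i$ products gives the same algebra, up to quasi-isomorphism.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Khovanov spectrum and its Steenrod squares}
Khovanov homology \cite{Kho} is the cohomology of a bigraded complex $Kc(L)$ built from the cube of resolutions of a link diagram $L$. Lipshitz and Sarkar \cite{LSa} realized $Kc^{*,j}(L)$ as the cellular cochain complex of a spectrum $\mathcal X^j(L)$, whose homotopy type is a link invariant. They also found a combinatorial formula for its operation $\Sq^2$ \cite{LSb}. Lawson, Lipshitz and Sarkar \cite{LLS} then recovered the spectrum as the realization $|F|$ of a cube $F$ in the Burnside category, and asked in \cite{LLScube} how to read the Steenrod operations from $F$.

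Cantero Mor\'an \cite{CM} responded with explicit products $\smile_i$ on the mod $2$ cochains of $F$, which yield operations $\mathfrak{sq}^n$ for all $n$. He left their comparison with the squares of $|F|$ to an announced companion paper. Rajapakse \cite{Raj} proved that $\mathfrak{sq}^2=\Sq^2$, by comparing two cochain formulas, and recorded the conjecture that $\mathfrak{sq}^n=\Sq^n$ in general.

\subsection{From cup-$i$ products to the homotopy type}
For a simplicial set, Steenrod's cup-$i$ products are the binary part of an action of the Barratt--Eccles operad $\E$ on the integral cochains \cite{BF}. By Mandell's theorem \cite{Man06}, this action determines a simply connected space of finite type. We prove the corresponding statement for Cantero Mor\'an's products.

Fix integers $N\ge1$ and $k\ge3^N$. For an $N$-dimensional cube $F$, let $K(F)$ be the integral cochain complex of $F$, with the generators at a vertex $A$ placed in degree $k+|A|$. It is the reduced cellular cochain complex of a space $\|F\|_k$ with $\Sigma^\infty\|F\|_k\simeq\Sigma^k|F|$. As in \cite{CM}, we order the spans of $F$. An operation on $K(F)$ is \emph{local} if its value on a generator $z$ is a sum over tuples of span elements leaving $z$, with coefficients that depend only on the relative order of the pieces of those elements (Definition~\ref{def:local}). Write $e_n$ for the standard generator of $\E(2)$ in degree $n$.

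\begin{theorem}\label{thm:main}
There is an action of $\E$ on $K(F)$, defined for all ordered $N$-dimensional cubes $F$, with the following properties.
\begin{enumerate}
\item Every element of $\E$ acts by a local operation. Its coefficients are integers independent of $F$, and are computed by a finite recursion.
\item Modulo $2$, the element $e_{i+k+1}$ acts as Cantero Mor\'an's product $\smile_i$.
\item The $\E$-algebra $K(F)$ is joined to the reduced singular cochain algebra $\widetilde C^*(\|F\|_k;\Z)$ by a zigzag of quasi-isomorphisms of $\E$-algebras, which induces the canonical identification on cohomology.
\end{enumerate}
\end{theorem}

The equality in (2) holds on cochains. Passing to cohomology gives the following, whose case $n=2$ is the main theorem of \cite{Raj}.

\begin{corollary}\label{cor:squares}
For every cube $F$ and every $n\geq 0$, the operation $\mathfrak{sq}^n$ is the Steenrod square $\Sq^n$ of $|F|$. At each odd prime, the reduced powers defined by the action are those of $|F|$.
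\end{corollary}

The action contains much more than these primary operations. If a diagram $L$ has $N$ crossings, of which $n_-$ are negative, and $m\ge3^N+n_-$, then Theorem~\ref{thm:main} makes $Kc^{*-m,j}(L)$ an $\E$-algebra.

\begin{corollary}\label{cor:links}
Let $L,L'$ be link diagrams, and let $m$ satisfy this inequality for both. Then $\mathcal X^j(L)\simeq\mathcal X^j(L')$ if and only if $Kc^{*-m,j}(L)$ and $Kc^{*-m,j}(L')$ are quasi-isomorphic as $\E$-algebras.
\end{corollary}

The comparison in Theorem~\ref{thm:main} is not special to our formulas. Over $\overline{\F}_p$ it follows from locality alone. Here $P^0$ means $\Sq^0$ when $p=2$.

\begin{theorem}\label{thm:rigid}
Let $p$ be a prime. Suppose that $\E$ acts on the complexes $K(F)\otimes\F_p$ by local operations, and that $P^0$ is the identity on their cohomology. Then, for every $F$, the $\E$-algebras $K(F)\otimes\overline{\F}_p$ and $\widetilde C^*(\|F\|_k;\overline{\F}_p)$ are quasi-isomorphic. In particular, this holds for every local action over $\F_2$ whose binary operations are the products $\smile_i$.
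\end{theorem}

Such an action therefore determines the $p$-completion of $|F|$. Its operations up to any fixed arity do not (Proposition~\ref{prop:arity}).

Homotopy transfer puts some $E_\infty$ structure on the cellular cochains of any CW complex, but that structure depends on choices made on the space. The content of Theorem~\ref{thm:main} is that one set of combinatorial formulas serves for all cubes, satisfies the relations of $\E$ strictly, and contains the existing products. In related work, Gill \cite{Gil} uses stabilized $E_\infty$ operads to model $p$-adic spectra. Cantero-Mor\'an and Medina-Mardones \cite{CMM} construct odd-primary analogues of the cup-$i$ products for augmented simplicial objects, with Khovanov homology as an intended application.

Our formulas are recursive rather than closed, and we make no claim that they are efficient. The bound on $k$, which only shifts the grading, comes from the construction and is not claimed to be optimal. Like the theorem of \cite{Raj}, our results concern cubes rather than arbitrary augmented semi-simplicial objects.

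\subsection{Outline of the argument}
Section~\ref{sec:background} defines local operations and states the results we quote. Section~\ref{sec:model} builds a finite simplicial model of $\|F\|_k$, together with a natural contraction of its chains onto those of $F$. Section~\ref{sec:action} transfers the $E_\infty$ structure along this contraction and corrects it one arity at a time, proving Theorem~\ref{thm:main} and its corollaries. Section~\ref{sec:rigid} proves Theorem~\ref{thm:rigid}. The algebraic lemmas are deferred to Appendices~\ref{app:basic} and~\ref{app:bar}.

\section{Background and definitions}\label{sec:background}

\subsection{Cubes and their realizations}
Let $\underline2^N$ be the poset of subsets of $\{1,\dots,N\}$. A \emph{cube} is a strictly unitary lax $2$-functor $F$ from $(\underline2^N)^{\mathrm{op}}$ to the Burnside category of finite sets and spans. We call the elements of $F(A)$ \emph{generators}. For $A\supseteq B$, the elements of the span $F(A,B)$ from $F(A)$ to $F(B)$ are the \emph{arrows over} $(A,B)$. The target of an arrow $s$ is $s_{\out}$.

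Generators and arrows form a category $\mathcal C(F)$, in which every arrow factors uniquely through each intermediate vertex. Conversely, such a category defines a cube. If $A\supseteq A'\supseteq B'\supseteq B$, an arrow $s$ over $(A,B)$ thus has a \emph{segment} $s[A',B']$ over $(A',B')$. The segment is \emph{initial} if $A'=A$.

The chain complex $\Tot F$ is free on the generators, with $F(A)$ in degree $|A|$. The boundary of $z\in F(A)$ is the usual signed sum of the targets of the arrows leaving $z$ over the pairs $(A,A\setminus\{a\})$. The complex $K(F)$ is the dual of $\Sigma^k\Tot F$.

A \emph{box embedding} is a map $[0,1]^k\to[0,1]^k$ that is a product of increasing affine maps. Box embeddings are closed under composition and convex combination. Put $S^k=[0,1]^k/\partial$. Choose a box embedding $\beta_s$ for each $s\in F(A,B)$, so that the images have disjoint interiors for arrows with a common source. The associated \emph{box map} $\bigvee_{F(A)}S^k\to\bigvee_{F(B)}S^k$ sends $\beta_s(x)$, in the sphere of the source of $s$, to $x$ in the sphere of $s_{\out}$. It sends all other points to the base point.

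A \emph{spatial refinement} of $F$ is a homotopy coherent cube $\Phi$, in the sense of \cite{Vogt}, with $\Phi(A)=\bigvee_{F(A)}S^k$ and with all its structure maps box maps for the corresponding spans. By \cite[Section 5]{LLS}, for $k>N$ a spatial refinement exists and is unique up to homotopy. Its total cofiber is the CW complex $\|F\|_k$, which has one $(k+|A|)$-cell for each element of $F(A)$. For the Khovanov cube of $L$ in quantum grading $j$, its suspension spectrum is $\Sigma^{k+n_-}\mathcal X^j(L)$.

\subsection{Orderings and local operations}
\begin{definition}
An \emph{ordered cube} is a cube with a total preorder on each $F(A,B)$, $A\supsetneq B$, in which distinct arrows with a common source are never tied.

A \emph{map} $\phi\colon F\to F'$ of ordered cubes consists of a set $V$ of \emph{surviving} generators of $F$ and a functor over $(\underline2^N)^{\mathrm{op}}$ from the full subcategory on $V$ to $\mathcal C(F')$. We require that:
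\begin{enumerate}
\item if the target of an arrow survives, so does its source;
\item for $z\in V$, the arrows from $z$ to $V$ map bijectively to the arrows leaving $\phi z$;
\item $s\le t$ if and only if $\phi s\le\phi t$, for surviving arrows over the same pair.
\end{enumerate}
\end{definition}

A map induces a chain map $\Tot F\to\Tot F'$ that kills the generators outside $V$. The empty cube $0$ is a zero object. We will use two families of examples.

For $B\subseteq A$, the \emph{interval cube} $I_{[B,A]}$ has one generator at each vertex between $B$ and $A$, and one arrow for each inclusion between these vertices.

For a generator $z$ of $F$, the cube $F_z$ has the arrows leaving $z$ as its generators. It has an arrow from $s$ to $ts$ for each composable $t$, and these are compared by comparing the $t$'s. This is why we allow ties. There is a map $F_z\to F$ given by $s\mapsto s_{\out}$, and an arrow $u\colon z\to y$ induces a map $F_y\to F_z$, $t\mapsto tu$. If $s$ leaves $z$ over $(A,B)$, keeping only the initial segments of $s$ gives a map $F_z\to I_{[B,A]}$.

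\begin{definition}\label{def:local}
Let $s_1,\dots,s_r$ be arrows with a common source, with $s_j$ over $(A,B_j)$. Their \emph{type} consists of the vertices $A,B_1,\dots,B_r$ and, for each $A\supseteq A'\supsetneq B'$, the preorder on $\{j:B_j\subseteq B'\}$ obtained by comparing the segments $s_j[A',B']$. A \emph{local operation} is a family of homogeneous maps $\theta\colon K(F)^{\otimes r}\to K(F)$ of the form
\begin{equation}\label{eq:local}
\langle\theta(\alpha_1,\dots,\alpha_r),z\rangle=\sum_{s_1,\dots,s_r\text{ leaving }z}c\bigl(\mathrm{type}(s_1,\dots,s_r)\bigr)\prod_{j=1}^r\langle\alpha_j,(s_j)_{\out}\rangle ,
\end{equation}
where the function $c$ does not depend on $F$.
\end{definition}

It is convenient to record an ordering by a \emph{ruler}. This is a choice of finite totally ordered sets $M_{A,B}$ of \emph{marks}, and of functions $\ell\colon F(A,B)\to M_{A,B}$ that induce the preorders. A map of ruled cubes is a map $\phi\colon F\to F'$ together with increasing injections $M'_{A,B}\to M_{A,B}$ that carry $\ell'(\phi s)$ to $\ell(s)$.

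By Lemma~\ref{lem:local}, the local operations are exactly the natural ones, for either kind of map. So they form a differential graded operad $\Loc$. Each $\Loc(r)$ is a finitely generated free complex, with the types as a basis. We grade $\Loc$ by the amount an operation lowers cohomological degree. A type has degree $(r-1)k+\sum_j|B_j|-|A|$, and $k\geq N+2$. Hence
\begin{equation}\label{eq:degree}
\Loc(r)_n=0\qquad\text{for } r\ge2,\ n<r.
\end{equation}

\subsection{Cantero Mor\'an's products}\label{sec:cm}
Let $X_\bullet=\Lambda(F)$ be the augmented semi-simplicial object with $X_n=\coprod_{|A|=n+1}F(A)$. Then $C^n(X_\bullet;\F_2)=K^{n+k+1}(F)\otimes\F_2$, and an ordering of the spans of $X_\bullet$ makes $F$ an ordered cube. The products $\smile_i$, $i\in\Z$, lower degree by $i$ on $C^*(X_\bullet;\F_2)$, and so by $i+k+1$ on $K(F)\otimes\F_2$. For an $n$-cocycle $\alpha$ on $X_\bullet$ one sets $\mathfrak{sq}^j[\alpha]=[\alpha\smile_{n-j}\alpha]$. We use three facts from \cite[Theorem A and Section 3]{CM}.
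\begin{enumerate}
\item[(C1)] $\delta(\alpha\smile_i\beta)+\delta\alpha\smile_i\beta+\alpha\smile_i\delta\beta=\alpha\smile_{i-1}\beta+\beta\smile_{i-1}\alpha$.
\item[(C2)] Each $\smile_i$ is local. Indeed, by definition the coefficient of a pair $(s,t)$ is a count of positive maximal chains. This count is determined by the face indices of $s$ and $t$ and by comparisons between corresponding segments with a common source. In particular, it is unaffected by how ties are broken.
\item[(C3)] On semi-simplicial sets the products are Steenrod's. In particular, $\alpha\smile_0\alpha=\alpha$ on a point.
\end{enumerate}

\subsection{The Barratt--Eccles operad and weak actions}
The complex $\E(r)$, $r\geq1$, has as a basis in degree $n$ the sequences $(\sigma_0,\dots,\sigma_n)$ of total orders on $\{1,\dots,r\}$ in which consecutive terms differ. Composition is substitution of orders, combined with the Eilenberg--Zilber shuffle map. The reduced normalized cochains of a pointed simplicial set form a natural $\E$-algebra \cite{BF}. On a class of degree $q$, the square $\Sq^j$ is given by $[\alpha]\mapsto[e_{q-j}(\alpha,\alpha)]$. Adjoining a unit recovers the unreduced cochain algebra.

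Let $\B$ be the bar cooperad of $\E$; see \cite{LV,Fre}. For $r\ge2$, the complex $\B(r)$ is spanned by rooted trees with $r$ labelled leaves, whose vertices have at least two inputs and are decorated by $\E$. The \emph{weight} of a tree is its number of vertices. Its \emph{internal degree} is the sum of the degrees of its decorations, and its degree is the sum of these two numbers. The differential is $d_\B=d_\E+d'$, where $d'$ contracts one edge. Each $\B(r)$ is free over the symmetric group $\Sigma_r$, and $\B(1)=\Z$.

For a complex $R$, put $\B(R)=\bigoplus_r\B(r)\otimes_{\Sigma_r}R^{\otimes r}$, with projection $\pr$ onto $R$. A \emph{weak action} on $R$ is a square-zero coderivation $D$ of $\B(R)$ that lies over $d_\B$ and satisfies $\pr D=d\pr+m$, where $m$ vanishes in arity one. In terms of the equivariant maps $m_r\colon\B(r)\to\Hom(R^{\otimes r},R)$, the equation $D^2=0$ reads
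\begin{equation}\label{eq:mc}
\partial m_r+m_rd_\B+(m\star m)_r=0 .
\end{equation}
Here $m\star m$ is the signed sum, over the internal edges of a tree, of the composites of the values of $m$ on the two pieces. An action of $\E$ is the same as a weak action with $m=0$ in weights at least two.

Given an equivariant map $g\colon\B(r)\to\Hom(R^{\otimes r},R)$ of degree zero, we may conjugate $D$ by the coalgebra automorphism with components $\id$ and $g$. This \emph{change of coordinates} fixes $m$ in arities below $r$, and has the effect
\begin{equation}\label{eq:gauge}
m_r\longmapsto m_r+g\,d_\B-\partial g .
\end{equation}

\subsection{Mandell's theorems}
Both results below are independent of the choice of $E_\infty$ operad.

\begin{theorem}[\cite{Man06}]\label{thm:man06}
Two nilpotent spaces of finite type are weakly equivalent if and only if their integral cochains are quasi-isomorphic $E_\infty$ algebras.
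\end{theorem}

For a unital $E_\infty$ algebra $R$ over $\overline{\F}_p$, let $R^c$ be a functorial cofibrant replacement, and put $U(R)=\Hom(R^c,C^*(\Delta^\bullet;\overline{\F}_p))$.

\begin{theorem}[{\cite[Main and Characterization Theorems]{Man01}}]\label{thm:man01}
Suppose that $H^0R=\overline{\F}_p$, that $H^nR=0$ for $n<0$ and $n=1$, and that each $H^nR$ is finite dimensional and spanned by fixed points of $P^0$. Then $U(R)$ is simply connected, $p$-complete and of finite $p$-type, and $R^c\to C^*(U(R);\overline{\F}_p)$ is a quasi-isomorphism. If $R$ is quasi-isomorphic to the cochains of a simply connected space of finite type, then $U(R)$ is the $p$-completion of that space.
\end{theorem}

\section{A finite simplicial model of the realization}\label{sec:model}

Box maps for different paths in the cube agree only up to homotopy. We obtain a strictly commuting cube by giving each pair $A\supsetneq B$ its own coordinate and never rescaling a box. As in the thickening construction of \cite{LLS}, each generator is enlarged using the arrows that end at it.

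\subsection{The construction}
Let $F$ be a ruled cube. There are $3^N-2^N<k$ pairs $A\supsetneq B$. Identify them, once and for all, with distinct \emph{directions} $d\in\{1,\dots,k\}$, and put $M_d=\emptyset$ for the other directions. Let $P_d$ be the simplicial path consisting of one initial edge followed by one edge for each mark in $M_d$, in order. Put $G=\prod_dP_d$.

For an arrow $s$ over $(A,B)$, define a box $b(s)=\prod_db_d(s)\subseteq G$. If $d=(A',B')$ with $A\supseteq A'\supsetneq B'\supseteq B$, then $b_d(s)$ is the edge marked $\ell(s[A',B'])$. Otherwise $b_d(s)=P_d$. The following properties are immediate.
\begin{enumerate}
\item[(B1)] $b(\id)=G$, and $b(s')\subseteq b(s)$ if $s$ is a segment of $s'$.
\item[(B2)] Distinct arrows over the same pair and with a common source have boxes with disjoint interiors.
\end{enumerate}
A simplex of $G$ is \emph{interior} to $b(s)$ if it lies in $b(s)$ but not in $\partial b(s)$.

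For a generator $y$, let $\mathcal P_y$ be the set of arrows with target $y$, partially ordered by $s\preceq su$. Its least element is $\id_y$. Let $T_y$ be the pointed quotient of $\mathrm{Nerve}(\mathcal P_y)\times G$ whose simplices, other than the base point, are the pairs
\[
(s_0\preceq\dots\preceq s_q;\ \xi),\qquad \xi\in G_q\text{ interior to }b(s_0).
\]
The remaining pairs form a subcomplex by (B1). Put $T(B)=\bigvee_{y\in F(B)}T_y$. For $B\supseteq B'$, define $T(B)\to T(B')$ by
\begin{equation}\label{eq:cube}
(s_0\preceq\dots\preceq s_q;\ \xi)\longmapsto(ts_0\preceq\dots\preceq ts_q;\ \xi),
\end{equation}
where $t\in F(B,B')$ is the arrow leaving $y$ for which $\xi$ is interior to $b(ts_0)$. By (B2) there is at most one such $t$. If there is none, the image is the base point.

The map \eqref{eq:cube} is simplicial, because a simplex with a face interior to a box is itself interior to that box. Since $b(t'ts_0)\subseteq b(ts_0)$ and factorizations are unique, these maps compose strictly. Thus $T$ is a cube of pointed simplicial sets.

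Let $J(B)=(\Delta^1)^{\wedge B}$, with $\Delta^1$ based at $0$. Include $J(B')$ in $J(B)$ by setting the additional coordinates to $1$. The coend
\[
Y(F)=\int^{B}T(B)\wedge J(B)
\]
is the total cofiber of $T$. It is a finite pointed simplicial set.

A map $\phi$ of ruled cubes induces a map $G\to G'$, which collapses the edges whose marks are discarded. If $y$ survives, then so do all segments of all arrows into $y$. For such an arrow $s$, a simplex whose image is interior to $b(\phi s)$ is interior to $b(s)$. We therefore get maps $T_y\to T_{\phi y}$, and we send $T_y$ to the base point when $y$ does not survive. By (B2), these maps commute with \eqref{eq:cube}. So $Y$ is a functor on ruled cubes.

\subsection{A natural contraction}
A \emph{contraction} of one complex onto another consists of chain maps $i,\pi$ and a homotopy $h$ with $\pi i=1$ and $i\pi-1=\partial h+h\partial$. We may and do assume that $hi$, $\pi h$ and $h^2$ vanish. We use the perturbation lemma \cite{LSt}: if the differential of the larger complex is changed by $\delta$, with $\delta h$ nilpotent, then the contraction persists. The new maps and the new differential on the smaller complex are given by finite sums of composites of $i,\pi,h,\delta$.

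\begin{proposition}\label{prop:contraction}
There is an explicit contraction of the reduced normalized chain complex $\widetilde C_*(Y(F))$ onto $\Sigma^k\Tot F$, natural for maps of ruled cubes.
\end{proposition}

\begin{proof}
Filter $Y(F)$ by $|B|$. As a graded group, $\widetilde C_*(Y(F))$ is naturally the direct sum, over all $B$ and $y\in F(B)$, of the groups $\widetilde C_*(T_y\wedge(S^1)^{\wedge B})$. Its differential is the sum of their differentials and a term that lowers $|B|$. We contract each summand in three steps.

The reduced free abelian group on $T_y\wedge(S^1)^{\wedge B}$ is the diagonal of a multisimplicial group. This has one direction for the nerve, one for each $d$, and one for each element of $B$. The Eilenberg--Zilber contraction \cite{EM} is given by natural formulas in the face and degeneracy operators. It contracts the summand onto
\[
\bigoplus_{s_0\prec\dots\prec s_q}\Sigma^{q+|B|}\bigotimes_d\widetilde C_*\bigl(b_d(s_0)/\partial\bigr).
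\]

Each $b_d(s_0)/\partial$ is a polygon. Write its edges as $\varepsilon_0,\dots,\varepsilon_n$, and let $v_j$ be the initial vertex of $\varepsilon_j$, so that $v_0$ is the base point. Contract its chains onto $\Sigma\Z$ by
\[
i(1)=\varepsilon_0+\dots+\varepsilon_n,\qquad \pi(\varepsilon_j)=\delta_{j0},\qquad h(v_j)=\varepsilon_j+\dots+\varepsilon_n\quad(j\ge1).
\]
These formulas commute with collapsing any edge other than $\varepsilon_0$, and $\varepsilon_0$ is never collapsed by a map of ruled cubes. Take the tensor product of these contractions, and treat the nerve differential as a perturbation. The collapse $b(s_0)/\partial\to b(s_1)/\partial$ preserves the fundamental class, so the result is the chain complex of $\mathrm{Nerve}(\mathcal P_y)$, shifted by $k+|B|$.

Third, contract the nerve to its least vertex $\id_y$ by the cone homotopy. This leaves one copy of $\Z$, in degree $k+|B|$, for each $y$.

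Finally, perturb by the term that lowers $|B|$. For degree reasons the resulting differential lowers $|B|$ by exactly one, so it is the first differential in the spectral sequence of the filtration. The map \eqref{eq:cube} has degree one on the branch of each $t$. With the usual orientations, the differential is therefore that of $\Sigma^k\Tot F$. Every step is natural.
\end{proof}

\subsection{Comparison with box maps}
\begin{proposition}\label{prop:compare}
There is a homotopy equivalence $|Y(F)|\simeq\|F\|_k$. Together with Proposition~\ref{prop:contraction}, it induces the canonical identification of $\widetilde H^*(\|F\|_k)$ with $H^*(K(F))$.
\end{proposition}

\begin{proof}
We transfer the cube $|T|$ along deformation retractions, as in \cite{CP}, and check that the result consists of box maps. Identify $|G|$ with $[0,1]^k$. For $\tau\in|\mathcal P_y|$, let $O_\tau$ be the interior of $b(s)$, where $s$ is the least vertex in the support of $\tau$. Then $|T_y|$ is obtained from $|\mathcal P_y|\times[0,1]^k$ by collapsing the complement of the open set $\{(\tau,x):x\in O_\tau\}$. Any pair $(\tau,x)$ outside this set will denote the base point.

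Let $a_s$ be the box embedding with image $b(s)$. For $\tau=\sum\tau_ss$, put $a_\tau=\sum\tau_sa_s$. By (B1) and convexity, $a_\tau$ maps the open cube into $O_\tau$. For $u\in[0,1]$, define
\[
(\tau_u,\,a_{\tau,u})=
\begin{cases}
\bigl(2u\,\tau+(1-2u)\id_y,\ a_\tau\bigr),&u\le\frac12,\\[2pt]
\bigl(\tau,\ (2u-1)\id+(2-2u)a_\tau\bigr),&u\ge\frac12 .
\end{cases}
\]
In both cases,
\begin{equation}\label{eq:nest}
a_{\tau,u}(O_{\tau_u})\subseteq O_\tau .
\end{equation}
Hence $H_u(\tau,x)=(\tau_u,a_{\tau,u}^{-1}x)$ defines a based homotopy on $|T_y|$. We have $H_1=\id$ and $H_0=\iota\rho$, where
\[
\iota\colon S^k\to|T_y|,\quad x\mapsto(\id_y,x),\qquad\qquad \rho\colon|T_y|\to S^k,\quad(\tau,x)\mapsto a_\tau^{-1}x .
\]
Also $\rho\iota=\id$.

For a chain $B_0\supsetneq\dots\supsetneq B_n$ with successive morphisms $f_1,\dots,f_n$, put
\[
\Phi(f_n,\dots,f_1)(u_1,\dots,u_{n-1})=\rho\,T(f_n)\,H_{u_{n-1}}\,T(f_{n-1})\cdots H_{u_1}\,T(f_1)\,\iota .
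\]
Setting $u_j=1$ composes $f_j$ with $f_{j+1}$, and setting $u_j=0$ splits the map as a composite. So $\Phi$ is a homotopy coherent cube with $\Phi(B)=\bigvee_{F(B)}S^k$.

Fix the $u_j$, and let $s=t_n\cdots t_1$ be an arrow over $(B_0,B_n)$, with $t_j$ over $f_j$. Define points of the nerves by $\tau^1=t_1$ and $\tau^{j+1}=t_{j+1}\cdot(\tau^j)_{u_j}$. Put
\[
\beta_s=a_{\tau^1,u_1}\circ\dots\circ a_{\tau^{n-1},u_{n-1}}\circ a_{\tau^n}.
\]
Suppose that a point $x$ follows the branches $t_1,\dots,t_n$ and does not go to the base point. Then it goes to $\beta_s^{-1}x$, and so lies in the interior of the image of $\beta_s$. Conversely, every point of that interior follows these branches. This is seen by backward induction on $j$, using \eqref{eq:nest} and the inclusion $O_{t\tau}\subseteq O_\tau$. A point follows at most one sequence of branches, so the interiors are disjoint for arrows with a common source. Thus $\Phi$ is a spatial refinement of $F$.

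Let $\widehat\Phi(B)$ be Vogt's homotopy colimit of $\Phi$ over the vertices containing $B$. This is the standard rectification of $\Phi$: it is a strict cube, and $\Phi(B)\to\widehat\Phi(B)$ is an equivalence. The space $\widehat\Phi(B)$ is glued from pieces $[0,1]^n\times\Phi(B_0)$ indexed by chains $B_0\supsetneq\dots\supsetneq B_n\supseteq B$. On such a piece consider the map
\[
T(B_n\supseteq B)\,H_{u_n}\,T(f_n)\cdots H_{u_1}\,T(f_1)\,\iota .
\]
These maps respect the gluing and define a strict map of cubes $\widehat\Phi\to|T|$. It restricts to $\iota$ on $\Phi(B)$, so it is an equivalence at each vertex, and hence on total cofibers. It respects the filtrations by $|B|$ and has degree one on each sphere, which gives the last assertion.
\end{proof}

\section{The cup-$i$ products extend to an $E_\infty$ structure}\label{sec:action}

We first show that a local system of cup-$i$ products is unique up to a local homotopy. Let $\zeta$ be the transposition acting on $\overline{\Loc}=\Loc(2)\otimes\F_2$, and put
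\[
\nabla=\partial+1+\zeta .
\]
Then $\nabla^2=0$. An inhomogeneous element $\sum_n\theta_n$ is a $\nabla$-cycle exactly when $\partial\theta_n=(1+\zeta)\theta_{n-1}$ for all $n$. So $\sum_i\smile_i$ is a cycle, by (C1) and (C2).

The cube $I_{[\{1\},\{1\}]}$ has a single generator, and the associated $X_\bullet$ is a point. Evaluating a binary operation on this cube gives a functional $\ev\colon\overline{\Loc}\to\F_2$ with $\ev\nabla=0$.

\begin{proposition}\label{prop:binary}
Two $\nabla$-cycles on which $\ev$ equals $1$ differ by a $\nabla$-boundary.
\end{proposition}

\begin{proof}
It suffices to show that the homology of $\nabla$ is one dimensional. Restrict operations to the full interval cube $I=I_{[\emptyset,\{1,\dots,N\}]}$. The kernel of restriction is spanned by the types that do not occur in $I$.

Suppose that the type of $(s,t)$ is fixed by $\zeta$. Then $s$ and $t$ lie over the same pair and are tied. As they have a common source, $s=t$, and so this type occurs in $I$. Hence $\zeta$ permutes the basis of the kernel freely, and the kernel is acyclic for $1+\zeta$. It is then acyclic for $\nabla$: the top-degree component of a cycle can be removed by adding a boundary, and the complex is bounded.

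The image of restriction is, after transposing and shifting degrees, the sum over $A$ of the groups $(\Tot I_{[\emptyset,A]})^{\otimes2}\otimes\F_2$. These record the value of an operation on the generator at $A$. Filtering by $|A|$ leaves the tensor product differential on each summand, and $\Tot I_{[\emptyset,A]}$ is acyclic unless $A=\emptyset$. So the projection onto the summand $\F_2$ at $A=\emptyset$ has a $\partial$-acyclic kernel. That kernel is $\nabla$-acyclic too, as one sees by removing the bottom-degree component of a cycle repeatedly. Thus the homology of $\nabla$ is $\F_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R(F)=\widetilde C^*(Y(F);\Z)$, with its natural $\E$-action. Dualize the contraction of Proposition~\ref{prop:contraction}, and continue to write $i\colon K(F)\to R(F)$ and $\pi\colon R(F)\to K(F)$ for its maps. Lemma~\ref{lem:transfer} gives a weak action $m$ on $K(F)$, and a map of differential coalgebras $\B(K(F))\to\B(R(F))$ with linear part $i$. The weak action is natural for maps of ruled cubes. By Lemma~\ref{lem:local}, it is independent of the ruler and is given by equivariant maps $m_r\colon\B(r)\to\Loc(r)$. We improve it by changes of coordinates that also take values in $\Loc$.

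\emph{Arity two.} The complex $\B(2)$ is the suspension of $\E(2)$, and is free over $\Z[\Sigma_2]$ on the elements $e_n$, $n\geq0$. Let $\theta_n\in\overline{\Loc}_n$ be the reduction of $m_2(e_n)$. By \eqref{eq:mc}, $\sum\theta_n$ is a $\nabla$-cycle. The transfer formula gives $\theta_n(\alpha,\beta)=\pi e_n(i\alpha,i\beta)$.

For the cube defining $\ev$, the space $|Y(F)|$ is homotopy equivalent to $S^{k+1}$. There $\theta_{k+1}$ computes $\Sq^0$, so $\ev(\sum\theta_n)=1$. By (C3), $\ev(\sum\smile_i)=1$ as well. Proposition~\ref{prop:binary} provides elements $g_n\in\Loc(2)_n$ with
\[
\sum_n\theta_n+\sum_i\smile_i\ =\ \nabla\sum_n g_n\pmod 2 .
\]
By \eqref{eq:degree} we have $g_n=0$ for $n\le1$. Make the change of coordinates given by $g(e_n)=g_{n+1}$. By \eqref{eq:gauge}, the new $m_2(e_{i+k+1})$ reduces to $\smile_i$.

\emph{Higher arities.} Let $r\ge3$, and suppose that $m$ vanishes in weights at least two in all arities below $r$. Trees of arity $r$ have weight at most $r-1$. So \eqref{eq:degree} shows that $m_r$ vanishes on trees of internal degree zero.

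Suppose that the largest weight $w$ on which $m_r$ is nonzero satisfies $w\ge2$. Evaluate \eqref{eq:mc} on a tree of weight $w+1$. The terms $\partial m_r$ and $m_rd_\E$ vanish by the choice of $w$. The term $m\star m$ vanishes because one of the two pieces has weight at least two and smaller arity. Hence $m_rd'=0$ in weight $w+1$.

In positive internal degree, Lemma~\ref{lem:bar} gives an equivariant map $\kappa$, raising weight by one, with $d'\kappa+\kappa d'=1$ in weight $w$. It follows that $m_r=m_r\kappa d'$ in weight $w$. Let $g=-m_r\kappa$ on trees of weight $w-1$ and positive internal degree, and let $g=0$ on all other trees. By \eqref{eq:gauge}, this change of coordinates makes $m_r$ vanish in weights at least $w$. After finitely many steps, $m_r$ vanishes in all weights at least two.

Each arity is affected by only finitely many changes of coordinates. In the limit we obtain an action of $\E$ by local operations that satisfies (2). The coefficient of a type can be computed on a finite cube determined by that type (Lemma~\ref{lem:local}). The steps above involve only finite sums and finite systems of linear equations. This proves (1).

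\emph{Comparison.} We still have a map of differential coalgebras $\B(K(F))\to\B(R(F))$ with linear part $i$. Applying the cobar construction $\Omega$ gives maps of $\E$-algebras
\[
K(F)\longleftarrow\Omega\B(K(F))\longrightarrow\Omega\B(R(F))\longrightarrow R(F).
\]
The outer maps are the bar--cobar resolutions. They are quasi-isomorphisms over $\Z$, since $\E(r)$ and $\B(r)$ are $\Sigma_r$-free and the underlying complexes of the algebras are bounded and free \cite[Section 4.2]{Fre}. The inclusions of $K(F)$ and $R(F)$ in arity one are sections of these resolutions, and the middle map restricts to $i$. So the zigzag consists of quasi-isomorphisms and induces $i$ on cohomology. Proposition~\ref{prop:compare} now gives (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:squares}]
The complexes in the zigzag are torsion-free, so it remains a zigzag of quasi-isomorphisms modulo any prime. Steenrod operations commute with maps of $\E$-algebras. An $l$-cocycle $\alpha$ on $X_\bullet$ has degree $l+k+1$ in $K(F)\otimes\F_2$, and hence
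\[
\Sq^n[\alpha]=[e_{l+k+1-n}(\alpha,\alpha)]=[\alpha\smile_{l-n}\alpha]=\mathfrak{sq}^n[\alpha].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:links}]
Let $W=\|F\|_k$ and $W'=\|F'\|_{k'}$ be the simply connected finite complexes whose suspension spectra are $\Sigma^m\mathcal X^j(L)$ and $\Sigma^m\mathcal X^j(L')$. By Theorems~\ref{thm:main} and~\ref{thm:man06}, the two algebras are quasi-isomorphic if and only if $W\simeq W'$. This implies that the spectra are equivalent.

Conversely, suppose that the spectra are equivalent. Then $W'$, like $W$, is $(k-1)$-connected. Since $\dim W\le k+N\le2k-2$, Freudenthal's theorem shows that the stable equivalence comes from a map $W\to W'$. That map is a homotopy equivalence by Whitehead's theorem.
\end{proof}

\section{Every local extension computes the homotopy type}\label{sec:rigid}

Put $\Bbbk=\overline{\F}_p$. The plan is to turn a local action into a functor to spaces, and then to rebuild that functor stably from its values on interval cubes.

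Call a functor $Z$ from ordered cubes to pointed spaces a \emph{$p$-adic realization} if it has the following three properties: $Z(0)=*$; each $Z(F)$ is simply connected, $p$-complete and of finite $p$-type; and $\widetilde C^*(Z(F);\Bbbk)$ is joined to $K(F)\otimes\Bbbk$ by a natural zigzag of quasi-isomorphisms of complexes.

\begin{proposition}\label{prop:unique}
For each $F$, the $p$-completion of $\Sigma^\infty Z(F)$ is the same, up to equivalence, for all $p$-adic realizations $Z$.
\end{proposition}

\begin{proof}
Let $\mathbf I$ be the full subcategory on the interval cubes and $0$. There is a nonzero map $I_{[B,A]}\to I_{[B',A']}$ exactly when $B\subseteq B'\subseteq A\subseteq A'$, and it is then unique. The formula
\[
W_0(I_{[B,A]})=S^k\wedge\Bigl(|J(A)|\Big/\bigcup_{b\in B}|J(A\setminus\{b\})|\Bigr),\qquad W_0(0)=*,
\]
defines a functor on $\mathbf I$, with maps induced by the inclusions $J(A)\subseteq J(A')$.

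\emph{Step 1: there is a natural mod $p$ homology equivalence $W_0\to Z|_{\mathbf I}$.} By the Hurewicz theorem, there is a mod $p$ homology equivalence $S^k\to Z(I_{[\emptyset,\emptyset]})$. For $A\ne\emptyset$, the space $Z(I_{[\emptyset,A]})$ is contractible. We may therefore extend, by induction on $A$, to compatible maps $S^k\wedge|J(A)|\to Z(I_{[\emptyset,A]})$.

For $b\in B$, the map $I_{[\emptyset,A\setminus\{b\}]}\to I_{[B,A]}$ is zero. So these maps descend to natural maps $W_0(I_{[B,A]})\to Z(I_{[B,A]})$. They are mod $p$ homology equivalences when $B=\emptyset$. The general case follows by induction on $|B|$, because both functors take
\[
I_{[B\setminus\{b\},A\setminus\{b\}]}\longrightarrow I_{[B\setminus\{b\},A]}\longrightarrow I_{[B,A]}
\]
to a long exact sequence in mod $p$ homology.

\emph{Step 2: a reconstruction formula.} Let $Q$ be a functorial fibrant replacement of $\Sigma^\infty$ with $Q(*)=*$. Let $W$ be any functor from $\mathbf I$ to pointed spaces with $W(0)=*$. For $z\in F(A)$, put
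\[
\Psi_W(z)=\holim_{s}\ QW(I_{[B_s,A]}).
\]
Here $s$ runs over the arrows leaving $z$, and $s$ lies over $(A,B_s)$. The indexing poset has a morphism from each arrow to each of its initial segments. We use the Bousfield--Kan formula \cite{BK}, whose components are indexed by chains $s_0\to\dots\to s_q$ and take values in the term at $s_q$.

An arrow $u\colon z\to y$, with $y\in F(A')$, induces a map $\Psi_W(y)\to\Psi_W(z)$ as follows. If $s_q$ factors through $u$, then $s_j=t_ju$ for every $j$. We then use the component at $t_0\to\dots\to t_q$, followed by the map induced by $I_{[B_{s_q},A']}\to I_{[B_{s_q},A]}$. On the other components we use the base point. This respects the coface maps. Indeed, if an initial segment $s$ of $tu$ does not factor through $u$, then $B_s\not\subseteq A'$, and so the composite $I_{[B_t,A']}\to I_{[B_t,A]}\to I_{[B_s,A]}$ is zero. The construction is functorial in $u$. Define
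\[
\Psi_W(F)=\hocolim_{z\in\mathcal C(F)^{\mathrm{op}}}\Psi_W(z).
\]

The maps $F_z\to I_{[B_s,A]}$ give maps $QZ(F_z)\to\Psi_Z(z)$. These are natural in $z$, since the composite $F_y\to F_z\to I_{[B_s,A]}$ is zero unless $s$ factors through $u$. Together with Step 1, we obtain a zigzag
\begin{equation}\label{eq:zigzag}
QZ(F)\longleftarrow\hocolim_{z}QZ(F_z)\longrightarrow\Psi_Z(F)\longleftarrow\Psi_{W_0}(F).
\end{equation}
Its last term does not depend on $Z$.

\emph{Step 3: the maps in \eqref{eq:zigzag} are mod $p$ homology equivalences.} The homotopy limits are over finite posets, so all the constructions commute with taking chains of spectra. The last map is therefore an equivalence by Step 1. For the other two, we may replace $QZ$ by $\Sigma^k\Tot(-)\otimes\Bbbk$ and argue one degree at a time.

The diagram $z\mapsto\Tot F_z\otimes\Bbbk$ is the sum, over the generators $x$ of $F$, of the representable diagrams $z\mapsto\Bbbk[\mathcal C(F)(z,x)]$. Each has homotopy colimit $\Bbbk$, which handles the first map. The diagram $s\mapsto\Tot I_{[B_s,A]}\otimes\Bbbk$ is the sum, over the generators $t$ of $F_z$, of the diagrams that equal $\Bbbk$ when $t$ is an initial segment of $s$ and vanish otherwise. Each of these is the right Kan extension of $\Bbbk$ from the object $t$, so it has homotopy limit $\Bbbk$. This handles the second map.
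\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Lemma~\ref{lem:local}, a local action makes $\Bbbk\oplus(K(F)\otimes\Bbbk)$ a contravariant functor from ordered cubes to unital $E_\infty$ algebras. The hypothesis on $P^0$ lets us apply Theorem~\ref{thm:man01}. Put $Z'(F)=U(\Bbbk\oplus(K(F)\otimes\Bbbk))$. The contractible simplicial set $Z'(0)$ is a natural retract of $Z'(F)$. So
\[
Z(F)=|Z'(F)/Z'(0)|
\]
is a $p$-adic realization, and $\widetilde C^*(Z(F);\Bbbk)\simeq K(F)\otimes\Bbbk$ as $\E$-algebras.

The same construction applies to the action of Theorem~\ref{thm:main}. It yields a $p$-adic realization whose value at $F$ is the $p$-completion of $\|F\|_k$. By Proposition~\ref{prop:unique}, there is a mod $p$ homology equivalence
\[
\Sigma^\infty\|F\|_k\longrightarrow(\Sigma^\infty Z(F))^\wedge_p .
\]
The space $Z(F)$ is $(k-1)$-connected, and its homotopy groups are finitely generated $\Z_p$-modules. By Freudenthal's theorem, $Z(F)\to\Omega^\infty(\Sigma^\infty Z(F))^\wedge_p$ is an isomorphism on homotopy groups through degree $2k-2$. As $\dim\|F\|_k\le2k-2$, the stable map lifts to a mod $p$ homology equivalence $\|F\|_k\to Z(F)$. This induces the required quasi-isomorphism of cochain algebras.

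The last assertion of the theorem follows because $\mathfrak{sq}^0$ is the identity.
\end{proof}

\begin{proposition}\label{prop:arity}
For every prime $p$ and every $r\geq1$, there are two ordered cubes whose realizations have inequivalent $p$-completions, but whose mod $p$ cochain complexes are identified by an isomorphism that preserves every local operation of arity at most $r$.
\end{proposition}

\begin{proof}
Let $F^{(n)}$ have one generator at $\{1\}$, one at $\emptyset$, and $n$ totally ordered arrows between them. The type of a tuple involving exactly $j$ distinct nonidentity arrows occurs $\binom nj$ times at the upper generator. Take $n=p^a>r$. Then $\binom nj\equiv0\pmod p$ for $1\le j\le r$. So the differential and all the formulas \eqref{eq:local} of arity at most $r$ are the same modulo $p$ for $F^{(n)}$ and $F^{(0)}$. But $|F^{(n)}|$ is the mod $p^a$ Moore spectrum, while $|F^{(0)}|=\mathbb S\vee\Sigma\mathbb S$.
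\end{proof}

\appendix

\section{Locality and homotopy transfer}\label{app:basic}

\begin{lemma}\label{lem:local}
Local operations commute with maps of ordered cubes. Conversely, a family of maps $K(F)^{\otimes r}\to K(F)$, defined for ruled cubes and commuting with their maps, is local. Its coefficient function is unique.
\end{lemma}

\begin{proof}
A map $\phi$ preserves types. It matches the tuples of arrows that leave a surviving generator $z$ and have surviving targets with the tuples that leave $\phi z$. If $z$ does not survive, neither does any target of an arrow leaving it. This proves the first statement.

For the converse, give $F_z$ the ruler induced from $F$. The transpose of the operation takes the generator $\id_z$ of $F_z$ to a sum
\[
\sum c(s_1,\dots,s_r)\,s_1\otimes\dots\otimes s_r .
\]
Naturality for $F_z\to F$ gives \eqref{eq:local} with these coefficients, up to Koszul signs that depend only on the type. This also shows that the coefficients are unique.

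By naturality again, $c(s_1,\dots,s_r)$ is unchanged if we keep only the generators of $F_z$ that are initial segments of some $s_j$, and then discard the unused marks. The resulting ruled cube, with its distinguished tuple, is determined up to isomorphism by the type. Indeed, two initial segments over the same pair coincide exactly when they are tied, and the remaining marks are the tie classes of the segments of the $s_j$.
\end{proof}

The next lemma is the usual homotopy transfer theorem; compare \cite[Section 10.3]{LV}. We include the proof to show that it works over $\Z$ and is natural in the data.

\begin{lemma}\label{lem:transfer}
Let $R$ carry a weak action $(D,m)$, and let $(i,\pi,h)$ be a contraction of $R$ onto $K$. Define $f\colon\B(K)\to R$ and $m'\colon\B(K)\to K$ recursively by
\[
f=i\pr+h\,m\hat f,\qquad m'=\pi\,m\hat f,
\]
where $\hat f\colon\B(K)\to\B(R)$ is the coalgebra map with projection $f$. Then $m'$ is a weak action, and $\hat f$ commutes with the differentials.
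\end{lemma}

\begin{proof}
Since $m$ vanishes in arity one, the arity $r$ part of $\mu=m\hat f$ involves $f$ only in lower arities. So the recursion is well defined. Let $D'$ be the coderivation with $\pr D'=d\pr+m'$, and put $\Theta=D\hat f-\hat fD'$. This is a coderivation along $\hat f$.

Suppose that $\pr\Theta$ vanishes in arities below $r$. Then in arity $r$ the map $\Theta$ takes values in $R$, so $m\Theta=0$ there. From $\pr D^2=0$ we get $dm=-mD$, and hence $d\mu=-\mu D'$ in arity $r$. In that arity,
\[
\pr\Theta=df+\mu-fD'=dh\mu+\mu-i\pi\mu-h\mu D'=(dh+hd+1-i\pi)\mu=0 .
\]
By induction $\Theta=0$. Thus $\hat f(D')^2=D^2\hat f=0$. Since $i$ is split injective, $\hat f$ is injective, and so $(D')^2=0$.
\end{proof}

\section{Contracting edges in the bar construction}\label{app:bar}

We use a leading-term argument of the kind familiar from PBW criteria for operads \cite{Hof}, together with two classical facts about words in a totally ordered alphabet. Every word is uniquely a nonincreasing concatenation of Lyndon words, called its \emph{factors}. Moreover, the lexicographically largest shuffle of a collection of Lyndon words is their nonincreasing concatenation. See \cite[Chapter 5 and Theorem 6.1]{Reu}.

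\begin{lemma}\label{lem:bar}
Let $r\ge3$ and $n\ge1$. On the part of $\B(r)$ of internal degree $n$ there is an equivariant map $\kappa$, raising weight by one, such that $d'\kappa+\kappa d'=1$ in weights at least two.
\end{lemma}

\begin{proof}
Call a basis element $(\sigma_0,\dots,\sigma_q)$ of $\E$ \emph{standard} if $\sigma_0$ is the usual order. The standard elements form a basis over the symmetric group, and their span is closed under composition. So our complex, with differential $d'$, is freely induced from the subcomplex $\mathsf P$ of planar trees with leaves $1,\dots,r$ in order and with standard decorations. This is a bounded complex of finitely generated free abelian groups. It suffices to prove that its homology is free and concentrated in weight one.

\emph{Words.} A \emph{letter} is a nonempty set of unordered pairs from $\{1,\dots,r\}$. Fix any total order on the letters. Encode a standard element of $\E(r)$ by the word whose $j$th letter is the set of pairs on which $\sigma_{j-1}$ and $\sigma_j$ disagree.

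Let $I\subseteq\{1,\dots,r\}$ be an interval. A letter is \emph{inside} $I$ if all its pairs lie in $I$. It is \emph{outside} $I$ if it is the full preimage of a set of pairs under the map that collapses $I$ to a point. Explicitly, such a letter has no pair within $I$, and whether it contains $\{a,v\}$, for $a\in I$ and $v\notin I$, does not depend on $a$.

A planar tree is the same as a family of intervals $I$, with $2\le|I|<r$, no two of which overlap. Here two intervals \emph{overlap} if they are neither nested nor disjoint. Each pair of leaves meets at exactly one vertex. Thus the decoration of each vertex pulls back to a word in our letters, and different vertices use disjoint alphabets. By the definition of composition in $\E$, contracting an edge replaces the words at its two ends by the signed sum of their shuffles.

\emph{Leading words.} The \emph{leading word} of a decorated tree is the largest shuffle of all its vertex words. By the facts recalled above, it is the nonincreasing concatenation of all their factors. When an edge is contracted, exactly one of the resulting terms has the same leading word, and the others have smaller ones. Filter $\mathsf P$ by leading word, and consider the graded piece of a word $\omega$. This word encodes a standard element $(\sigma_0,\dots,\sigma_n)$ of $\E(r)$.

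Call an interval $I$ with $2\le|I|<r$ \emph{allowed} if each factor of $\omega$ consists wholly of letters inside $I$ or wholly of letters outside $I$. If a decorated tree has leading word $\omega$, then each factor comes from one vertex, so all the intervals of the tree are allowed.

Conversely, take a tree whose intervals are allowed. Assign each factor to the vertex with the smallest interval it lies inside, counting $\{1,\dots,r\}$ for the root. The factors assigned to a vertex spell the decoration obtained by restricting the $\sigma_j$ to its interval, collapsing the intervals of its children, and deleting repetitions. This is the unique decoration of the tree with leading word $\omega$.

The graded piece therefore has as a basis the families of pairwise non-overlapping allowed intervals. Its differential deletes one interval at a time, with coefficients $\pm1$. If no interval is allowed, the piece is $\Z$ in weight one. If some allowed interval overlaps no other, then deleting that interval exhibits the piece as the cone of an isomorphism, so it is acyclic. It remains to show that one of these two cases always occurs.

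\emph{Finding an interval that overlaps no other.} Suppose that two allowed intervals overlap. Write them as $I=I_1\cup I_2$ and $I'=I_2\cup I_3$, where $I_2=I\cap I'$ and the three parts are disjoint and nonempty. Consider a letter of $\omega$.
\begin{itemize}
\item If it is inside both $I$ and $I'$, it is inside $I_2$.
\item If it is inside $I$ and outside $I'$, it is inside $I_1$. For it has no pair within $I_2$, and a pair joining $I_1$ to $I_2$ would force a pair joining $I_1$ to $I_3$. Symmetrically, if it is outside $I$ and inside $I'$, it is inside $I_3$.
\item If it is outside both, it is outside $I\cup I'$. For a pair joining $I_1$ to $I_3$ would force a pair joining $I_2$ to $I_3$.
\end{itemize}
All the letters of a factor fall under the same case. So each of $I_1,I_2,I_3$ and $I\cup I'$ is allowed, provided its size is between $2$ and $r-1$.

Suppose that some allowed interval has a letter of $\omega$ inside it, and let $I$ be a minimal such interval. If $I$ overlapped an allowed interval, then $I_1$ or $I_2$ would be a smaller one with this property. So $I$ overlaps no allowed interval.

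Otherwise every letter of $\omega$ is outside every allowed interval. If there are allowed intervals, let $I$ be a maximal one. If $I$ overlapped an allowed $I'$, every letter would be outside $I\cup I'$. Since $n\ge1$, the word $\omega$ has a letter, so $I\cup I'\ne\{1,\dots,r\}$. Then $I\cup I'$ would be allowed, contradicting maximality.

Thus every graded piece has free homology concentrated in weight one, and the same follows for $\mathsf P$.
\end{proof}

\end{document}
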